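# Exact rate and limit law for the Euler scheme with a discontinuous diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Euler scheme for a scalar stochastic differential equation whose diffusion coefficient is positive and piecewise Lipschitz, with finitely many jumps. Ngo and Taguchi [*Statist. Probab. Lett.* **125** (2017) 55–63] bounded the mean error by $C/\log n$. We prove that this is the exact order for every such equation, and we compute the constant when the drift is constant. As Ben Alaya and Kebaier [*Ann. Appl. Probab.* **25** (2015) 211–234] did for smooth coefficients, we also prove a stable limit theorem for the error on two consecutive levels. Once a jump point has been reached, the error is $n^{-\Theta_n}$, where $\Theta_n$ is asymptotically uniform on $(0,1/2)$ and independent of the driving noise. The same analysis shows that no method using $n$ values of the Brownian motion at deterministic times improves on the order $1/\log n$. It also shows that the multilevel Euler method saves, in general, only a factor $\log n$ over crude Monte Carlo.

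*MSC:* 60H35, 60F05, 60J55, 65C05, 65C30.

*Keywords:* Euler scheme, discontinuous diffusion coefficient, stable convergence, local time, lower error bounds, multilevel Monte Carlo.

## 1. Introduction

Diffusions whose volatility switches at a threshold are classical objects [11], and in finance they give a simple model of the leverage effect [14]. They solve an equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R,\tag{1}$$
in which $\sigma$ has jumps. Paths of $X$ and expectations $\mathbb Ef(X_T)$ are usually computed with the Euler scheme $X^n$ of step $T/n$.

For Lipschitz coefficients the strong error is $O(n^{-1/2})$. For $C^1$ coefficients, Jacod and Protter [9] showed that $\sqrt n(X^n-X)$ converges stably to a conditionally Gaussian process. This rate underlies the multilevel method of Giles [4]. For an integer $m\ge2$ and $n=m^L$, that method uses the estimator
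$$Q_n=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}D_{\ell,k},\qquad D_0=f(X^1_T),\quad D_\ell=f(X_T^{m^\ell})-f(X_T^{m^{\ell-1}}),\tag{2}$$
where the $D_{\ell,k}$ are independent and distributed as $D_\ell$. Ben Alaya and Kebaier [1] analysed $Q_n$ through the two-level error $X^{mn}-X^n$. They isolated the martingale that the two levels create inside the coarse steps and identified the limit of its bracket. This gave a stable limit theorem, and then a central limit theorem for $Q_n$.

Much of this theory survives when the drift is irregular. See [15, 22] for strong rates and [3, 7] for limit laws. These works keep the diffusion coefficient at least Lipschitz, and far less is known when it jumps. Pathwise uniqueness is due to Nakao [17], and Yan [24] studied weak convergence of the scheme. Ngo and Taguchi [18] proved a bound
$$\mathbb E|X_T-X^n_T|\le C/\log n,$$
which parallels the bound of Gyöngy and Rásonyi [5] for $\frac12$-Hölder coefficients (see also Taguchi [21]). To our knowledge, it has remained open whether the logarithm belongs to the scheme or only to the proof, and no limit law is known for the error. The slow convergence results of [10] and [6] concern specially constructed degenerate systems and Cox–Ingersoll–Ross processes, respectively.

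We answer these questions for piecewise Lipschitz $\sigma$. Let $\xi_i$ be its jump points, let $\sigma_i^\pm$ be the one-sided limits there, and put
$$A_t=\sum_i\kappa_iL_t^{\xi_i}(X),\qquad \kappa_i=\frac{(\sigma_i^+-\sigma_i^-)^2}{\sigma_i^+\sigma_i^-},\tag{3}$$
where $L^x$ denotes local time. Let $Y^n$ be either $X-X^n$ or $X^{mn}-X^n$. We show that $\mathbb E|Y^n_T|$ and $\mathbb E|Y^n_T|^2$ are both of exact order $1/\log n$. For constant drift,
$$(\log n)\,\mathbb E|Y^n_T|\longrightarrow\mathbb EA_T$$
(Theorem 1). On the event that $X$ has reached a jump point,
$$-\frac{\log|Y^n_T|}{\log n}\ \Rightarrow^{\rm stably}\ \text{Uniform}(0,1/2)$$
(Theorem 2). The logarithmic rate cannot be improved by any method that observes $W$ at $n$ deterministic times (Theorem 3). Finally, we obtain a central limit theorem and the exact cost for $Q_n$ (Theorem 4).

The focus on the two-level error and the Lindeberg–Feller argument for $Q_n$ come from [1]. We compare two approximations that share their coarse Brownian increments, and we study the martingale created by their mismatch inside the steps. Here this martingale has a different effect. It keeps the error from sticking to zero, after which the jump of $\sigma$ spreads the error evenly over all logarithmic scales between $n^{-1/2}$ and $1$. The local time of the error at zero plays a role analogous to that of the bracket in [1].

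Several tools come from elsewhere. The a priori bounds use the test functions of Yamada and Watanabe [23] and the interpolation argument of Le Gall [13], as in [18]. The constant $\kappa_i$ comes from turning Le Gall's inequality into an asymptotic identity. Theorem 3 uses the coupling of noise of Müller-Gronbach and Yaroslavtseva [16]. The distance between two exact solutions was studied on the local time scale by Burdzy and Chen [2], for skew Brownian motion.

Section 2 fixes the notation and gives the a priori bounds. The main results are stated and proved in Section 3.

## 2. General framework

### 2.1. Preliminaries

We assume throughout:

$(\mathcal H_{b,\sigma})$ The drift $b$ is bounded and Lipschitz. The function $\sigma$ is right-continuous and satisfies $0<\underline\sigma\le\sigma\le\overline\sigma<\infty$. There is a finite nonempty set $\Xi=\{\xi_i\}$ such that $\sigma$ is Lipschitz on each component of $\mathbb R\setminus\Xi$ and $\Delta_i:=\sigma_i^+-\sigma_i^-\ne0$ for every $i$.

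Write $d(x)=\operatorname{dist}(x,\Xi)$ and $\tau=\inf\{t\ge0:X_t\in\Xi\}$. Let $\mathbf W=(W,B)$ be a planar Brownian motion with completed filtration $(\mathcal F_t)$, and let $\mathbf e=(1,0)$. The component $B$ is used only in Section 3.3. An *Itô process* will mean a process
$$Z_t=x_0+\int_0^t\beta^Z_s\,ds+\int_0^t\gamma^Z_s\cdot d\mathbf W_s,\qquad|\beta^Z|\le\|b\|_\infty,\quad\mathbb E\int_0^T|\gamma^Z|^2ds<\infty .$$
It is *regular* if $\underline\sigma\le|\gamma^Z|\le\overline\sigma$.

Local times are normalized by Tanaka's formula and the occupation formula [20, Chapter VI]:
$$d|Z_t-x|=\operatorname{sgn}(Z_t-x)\,dZ_t+dL^x_t(Z),\qquad\int_0^tg(Z)\,d\langle Z\rangle=\int g(x)L^x_t(Z)\,dx .$$
For an Itô process, or a difference of two, Tanaka's formula gives
$$\sup_x\mathbb EL^x_T(Z)\le\mathbb E|Z_T-Z_0|+\mathbb E\int_0^T|\beta^Z|\,ds.\tag{4}$$

We use three further facts.

**(P1)** Equation (1) has a pathwise unique strong solution [17, 13]. This solution has a positive, jointly continuous transition density with respect to its speed measure [8, Section 4.11]. Hence $\mathbb P(X_t\in\Xi)=0$ for $t>0$, and $t\mapsto\mathbb EL^x_t(X)$ is absolutely continuous and strictly increasing.

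**(P2)** Put $P^\Xi_t\varphi(x)=\mathbb E_x[\varphi(X_t);\tau>t]$. For $\varphi\in C_c^\infty(\mathbb R\setminus\Xi)$, the function $v(s,x)=P^\Xi_{t-s}\varphi(x)$ vanishes on $\Xi$. By Schauder theory [12, Theorem IV.5.2], on the closure of each component it is bounded and $C^{1,2}$ with bounded derivatives, and $\partial_sv+b\,\partial_xv+\frac12\sigma^2\partial_x^2v=0$. For a regular Itô process $U$, the formula of Peskir [19] gives
$$dv(s,U_s)=\Big(\partial_sv+\beta^U\partial_xv+\tfrac12|\gamma^U|^2\partial_x^2v\Big)ds+\partial_xv\,\gamma^U\!\cdot d\mathbf W+\sum_ik_i(s)\,dL_s^{\xi_i}(U),$$
where $k_i(s)=\frac12(\partial_xv(s,\xi_i+)-\partial_xv(s,\xi_i-))$ is continuous.

**(P3)** Let $\mu^n,\mu$ be random signed measures on $[0,T]$ without atoms, with uniformly integrable total variations. Assume that $\mu^n[0,t]\to\mu[0,t]$ in $L^1$ for each $t$. Let $k^n,k$ be uniformly bounded continuous processes with $\sup_t|k^n_t-k_t|\to0$ in probability. Then $\int_s^tk^nd\mu^n\to\int_s^tk\,d\mu$ in $L^1$. This follows by approximating $k$ with step functions.

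### 2.2. The Euler scheme

Put
$$h=T/n,\qquad t_k=kh,\qquad\eta=\sqrt h,\qquad\lambda=\log(1/\eta),$$
so that $2\lambda\sim\log n$. Let $\underline t$ be the last grid point not exceeding $t$. The Euler scheme is the regular Itô process
$$dX^n_t=b(X^n_{\underline t})\,dt+\sigma(X^n_{\underline t})\,dW_t .$$

We write $\mathbb E_k$ and $\mathbb P_k$ for conditioning on $\mathcal F_{t_k}$, and we set
$$\delta_kZ=Z_{t_{k+1}}-Z_{t_k},\qquad\delta_k^*Z=\sup_{t_k\le t\le t_{k+1}}|Z_t-Z_{t_k}|,\qquad\omega(r)=(1+r)^{-2}.$$
Constants $c,C>0$ do not depend on $n$, which is taken large. Time integrals without limits are over $[0,T]$.

**Lemma 1.**

(a) *A regular Itô process $Z$ satisfies, for every $p\ge2$,*
$$\mathbb E_k(\delta_k^*Z)^p\le C_p\eta^p,\qquad\sum_{k<n}\mathbb E\,\omega\big(d(Z_{t_k})/\eta\big)\le C/\eta.\tag{5}$$

(b) *If a continuous adapted process $Z$ satisfies (5), then $S_t=|\sigma(Z_t)-\sigma(Z_{\underline t})|$ satisfies*
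$$\mathbb E\int(S+S^2)\,dt\le C\eta,\qquad\mathbb E\int S^2\,(d(Z)\wedge1)\,dt\le C\eta^2.\tag{6}$$

(c) *Let $Z$ be regular and $K>0$. On $\{|Z_s-\xi_i|\le K\eta\}$, each of the two events*
$$\big\{0<\pm(Z_t-\xi_i)\le(2K+3)\eta\ \text{ for all }t\in[s+h/2,s+h]\big\}$$
*has conditional probability at least $c_K>0$ given $\mathcal F_s$.*

*Proof.* (a) The first bound is the Burkholder inequality. It gives $\mathbb P_k(\delta_k^*Z\le C_0\eta)\ge\frac12$ for some $C_0$. By the occupation formula and (4),
$$h\sum_k\mathbb P\big(d(Z_{t_k})\le R\eta\big)\le2\,\mathbb E\int\mathbf 1_{\{d(Z_t)\le(R+C_0)\eta\}}dt\le C(1+R)\eta .$$
Integrating against $2(1+R)^{-3}dR$ gives the second bound.

(b) On step $k$ we have $S_t\le C\delta_k^*Z+C\mathbf 1_E$, where $E=\{d(Z_{t_k})\le\delta_k^*Z\}$. On $E$ we have $d(Z_t)\le2\delta_k^*Z$. Moreover,
$$\mathbf 1_E\le(1+\delta_k^*Z/\eta)^2\,\omega\big(d(Z_{t_k})/\eta\big).$$
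Since $S$ is bounded, (6) follows from (5).

(c) By the Dambis–Dubins–Schwarz theorem, $Z_t-Z_s=\widehat B(\int_s^t|\gamma^Z|^2)+O(h)$, where $\widehat B$ is a Brownian motion independent of $\mathcal F_s$. For the times considered, the clock lies in $[\underline\sigma^2h/2,\overline\sigma^2h]$. It suffices that $\pm\widehat B$ stay in $[(K+1)\eta,(K+2)\eta]$ on this interval. By scaling, the probability of that event is positive and does not depend on $n$. ∎

For an Itô process $Z$, put $\rho^Z=|\gamma^Z-\sigma(Z)\mathbf e|$ and $\nu^Z=|\beta^Z-b(Z)|$. A sequence of Itô processes, whose index $n$ we omit, is *consistent* if
$$\mathbb E\int\big((\rho^Z)^2+\nu^Z\big)dt\le C\eta.\tag{$\mathcal C$}$$
The solution $X$ is consistent. By Lemma 1, so are $X^n$ and $X^{mn}$.

Given two consistent sequences $U,V$, we write
$$Y=U-V,\quad\beta=\beta^U-\beta^V,\quad\gamma=\gamma^U-\gamma^V,\quad\rho=\rho^U+\rho^V,\quad\nu=\nu^U+\nu^V .$$
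For $\theta\in[0,1]$, let $Z^\theta=\theta U+(1-\theta)V$, and let $\gamma^\theta$ be its diffusion coefficient. Let $I_t$ be the indicator that the segment joining $U_t$ and $V_t$ is within distance $\eta$ of $\Xi$. Then
$$|\beta|\le C|Y|+\nu,\qquad|\gamma|\le C(|Y|\wedge1)+CI+\rho.\tag{7}$$

**Lemma 2.** *If $U$ and $V$ are consistent, then for $\theta\in[0,1]$, $r>0$, $t\le T$ and $|y|\le1$,*
$$\mathbb E\int\mathbf 1_{\{d(Z^\theta)\le r\}}dt\le C(r+\eta),\qquad\mathbb E\int\frac{I+|\gamma|^2}{|Y|\vee\eta}\,dt\le C,\tag{8}$$
$$\sup_{t\le T}\mathbb E|Y_t|+\mathbb E\int|\beta|\,dt+\sup_x\mathbb EL^x_T(Y)\le C/\lambda,\tag{9}$$
$$\mathbb E\int(I+|\gamma|^2)\,dt+\mathbb E\sup_{t\le T}Y_t^2\le C\lambda^{-1/2},\tag{10}$$
$$\mathbb E|L^y_t(Y)-L^0_t(Y)|\le C\big(\sqrt{|y|}+\eta\big).\tag{11}$$

*Proof.* We have $\underline\sigma^2\le2|\gamma^\theta|^2+2\rho^2$. The occupation formula, (4) and $(\mathcal C)$ therefore give the first bound in (8). If $I=1$, the set of $\theta$ with $d(Z^\theta)\le2\eta$ has measure at least $\eta/(|Y|\vee\eta)$. Hence
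$$\frac{I}{|Y|\vee\eta}\le\frac1\eta\int_0^1\mathbf 1_{\{d(Z^\theta)\le2\eta\}}\,d\theta .$$
Together with (7), this gives the second bound in (8).

Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(y)=2(\lambda|y|)^{-1}\mathbf 1_{\{\eta\le|y|\le\sqrt\eta\}}$. Then $|\phi'|\le1$ and $\phi(y)\ge|y|-\sqrt\eta$. Itô's formula and (8) yield
$$\mathbb E|Y_t|\le\sqrt\eta+C\int_0^t\mathbb E|Y_s|\,ds+C\eta+C/\lambda .$$
Gronwall's lemma, (7) and (4) now give (9).

The Cauchy–Schwarz inequality with (8) and (9) gives $\mathbb E\int I\,dt\le C\lambda^{-1/2}$. The rest of (10) follows from (7), Doob's inequality and the boundedness of $\beta$.

Finally, Tanaka's formula bounds $|L^y_t(Y)-L^0_t(Y)|$ by $2|y|+2|\int_0^t\mathbf 1_J(Y)\,dY|$, where $J$ is a half-open interval with endpoints $0$ and $y$. The martingale part of the last integral has second moment $\int_J\mathbb EL^x_t(Y)\,dx\le C|y|$. Its drift part has mean absolute value at most $C(|y|+\eta)$, by (7). ∎

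## 3. The error on two levels

### 3.1. Exact rate

Let $a_-$ and $a_+$ be the infimum and the supremum of the difference quotients of $b$, and put
$$c_\pm=\mathbb E\int_0^Te^{a_\pm(T-t)}dA_t .$$
By (P1), $0<c_-\le c_+<\infty$. If $b$ is constant, then $c_-=c_+=\mathbb EA_T$.

**Theorem 1.** *Assume $(\mathcal H_{b,\sigma})$. Let $Y=X-X^n$, or $Y=X^{mn}-X^n$ for a fixed integer $m\ge2$. Then, as $n\to\infty$:*

(i) $(\log n)\,L^0_t(Y)\to A_t$ *in $L^1$, for every $t\le T$;*

(ii) $c_-\le\liminf\,(\log n)\,\mathbb E|Y_T|\le\limsup\,(\log n)\,\mathbb E|Y_T|\le c_+$;

(iii) $0<\liminf\,(\log n)\,\mathbb EY_T^2\le\limsup\,(\log n)\,\mathbb EY_T^2<\infty$.

**Remark 1.** Take $b=0$ and $x_0=0$, and let $\sigma=\sigma^-$ on $(-\infty,0)$ and $\sigma=\sigma^+$ on $[0,\infty)$. Then $|X|/\sigma(X)$ is a reflected Brownian motion and $\mathbb EX_T^+=\mathbb EX_T^-$. This determines $\mathbb EL^0_T(X)=\mathbb E|X_T|$, and (ii) becomes
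$$\mathbb E|X_T-X^n_T|\sim\frac{2(\sigma^+-\sigma^-)^2}{\sigma^++\sigma^-}\sqrt{\frac{2T}{\pi}}\;\frac1{\log n}.$$

We prove a more general statement, which will be needed again in Section 3.3. It assumes that the error does not stick to zero:
$$\mathbb E\int\mathbf 1_{\{|Y_t|\le K\eta\}}\,dL^{\xi_i}_t(U)\longrightarrow0\qquad\text{for all }K>0\text{ and all }i.\tag{$\mathcal N$}$$

**Proposition 1.** *Let $U$ and $V$ be consistent, with $U$ regular, and assume $(\mathcal N)$. Then* (i)–(iii) *hold for $Y=U-V$.*

The argument rests on two lemmas, whose proofs are given at the end of this subsection. Call a sequence of functions $G(y)=\chi(\log|y|)$ *admissible* if:

- $\chi\in C^2$ and $\|\chi\|_\infty+\|\chi'\|_\infty+\|\chi'\|_{L^1}+\|\chi''\|_{L^1}\le C$;
- $G$ vanishes outside $\{K\eta\le|y|\le\varepsilon\}$, where $K=K_n\to\infty$ and $\varepsilon=\varepsilon_n\to0$.

Write $A^U=\sum_i\kappa_iL^{\xi_i}(U)$.

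**Lemma 3.** *Let $U$ and $V$ be consistent, with $U$ regular. For admissible $G$ and $t\le T$,*
$$\int_0^tG(Y_s)\,dA^U_s-L^0_t(Y)\int_{\mathbb R}G(y)\frac{dy}{|y|}\longrightarrow0\quad\text{in }L^1 .$$

**Lemma 4.** *Let $U$ and $V$ be consistent, with $U$ regular and $\mathbb E_k(\delta_k^*V)^4\le C\eta^4$. Let $\mathcal K$ be a deterministic set of steps, possibly empty, such that $\mathbb E\sum_{k\in\mathcal K}\delta_kA^U\to0$. Suppose that for every $R>0$, all large $n$ and all $k\notin\mathcal K$,*
$$\mathbb E_k(\delta_kY)^2\ge c_Rh\quad\text{on}\quad E_k(R):=\{d(U_{t_k})\le R\eta,\ |Y_{t_k}|\le R\eta\},\tag{12}$$
*with $c_R>0$. Then $(\mathcal N)$ holds.*

*Proof of Proposition 1.* (i) Apply (9) and (10) to the pair $(U,X)$. The signs of $U-\xi_i$ and $X-\xi_i$ agree when the corresponding indicator $I$ vanishes. Tanaka's formula therefore gives
$$A^U_t\to A_t\ \text{ in }L^1,\qquad\sup_{t\le T}|U_t-X_t|\to0\ \text{ in probability}.\tag{13}$$
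It also shows that $A^U_T$ is bounded in $L^2$.

By a diagonal argument, choose $K_n\to\infty$ with $K_n\le\lambda$ such that $(\mathcal N)$ holds with $3K_n$ in place of $K$. Take $\varepsilon_n=\lambda^{-1/8}$. Choose an admissible $G$ with values in $[0,1]$ that equals $1$ on $\{3K_n\eta\le|y|\le\varepsilon_n/3\}$. By (10), $\mathbb P(\sup_t|Y_t|>\varepsilon_n/3)\to0$. Consequently $\int_0^tG(Y)\,dA^U\to A_t$ in $L^1$. Since $\int G(y)\,dy/|y|=2\lambda+O(\log\lambda)$, Lemma 3 and (9) give (i).

(ii) We have $a_-|Y|-\nu\le\operatorname{sgn}(Y)\beta\le a_+|Y|+\nu$. Tanaka's formula applied to $e^{-a_\pm t}|Y_t|$ gives
$$\mathbb E\int e^{a_-(T-t)}dL^0_t(Y)-C\eta\le\mathbb E|Y_T|\le\mathbb E\int e^{a_+(T-t)}dL^0_t(Y)+C\eta .$$
Now use (i) and (P3).

(iii) Put $M=U\vee V$, $M'=U\wedge V$ and $J^i=\mathbf 1_{\{M'<\xi_i\le M\}}$. We first show, with a test function of Zvonkin type [25], that
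$$c/\lambda\le\mathbb E\int J^i\,dt\le C/\lambda.\tag{14}$$

Let $r>0$ be smaller than the distance from $\xi_i$ to the other jump points. Put
$$\pi(x)=\big(1-|x-\xi_i|/r\big)_+^2,\qquad w=\tfrac12\sigma^2\pi'+b\pi,$$
with $w$ taken right-continuous. The function $w$ is Lipschitz on each side of $\xi_i$, and at $\xi_i$ it jumps downwards by $j=((\sigma_i^+)^2+(\sigma_i^-)^2)/r$. Almost everywhere on $\{|x-\xi_i|<r\}$ we have $w'\ge\underline\sigma^2r^{-2}-Cr^{-1}$, and $w'=0$ outside this interval. Given $\Lambda>0$, we may thus choose $r$ so that $w'\ge\Lambda\pi$ almost everywhere.

Consider $F_t=\int_{M'_t}^{M_t}\pi(x)\,dx$, which lies in $[0,|Y_t|]$. Since $M=V+Y^+$ and $M'=U-Y^+$, the formulas of Tanaka and Itô give
$$dF_t=\Big(\int_{M'_t}^{M_t}w'(x)\,dx-jJ^i_t+R_t\Big)dt+\pi(U_t)\,dL^0_t(Y)+d(\text{martingale}).$$
Here $|R|\le C(\rho+\rho^2+\nu)$, so that $\mathbb E\int|R|\,dt\le C\sqrt\eta$. Taking expectations and using $F_T\ge0$ and (9), we obtain the upper bound in (14). Applying the same identity to $e^{-\Lambda t}F_t$, we get
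$$j\,\mathbb E\int J^i\,dt\ge e^{-\Lambda T/2}\,\mathbb E\int_0^{T/2}\pi(U)\,dL^0(Y)-e^{-\Lambda T}\,\mathbb E|Y_T|-C\sqrt\eta .$$
Multiply by $2\lambda$. By (i), (ii) and (P3), the lower limit of the right-hand side is at least
$$e^{-\Lambda T/2}\kappa_i\,\mathbb EL^{\xi_i}_{T/2}(X)-e^{-\Lambda T}c_+ .$$
This is positive for large $\Lambda$, which proves (14).

By $(\mathcal H_{b,\sigma})$,
$$|\gamma|^2\le C\Big(Y^2+\sum_iJ^i+\rho^2\Big),\qquad J^i\le C\big(|\gamma|^2+Y^2+\rho^2\big).$$
Moreover $\frac{d}{dt}\mathbb EY_t^2=\mathbb E|\gamma_t|^2+2\mathbb EY_t\beta_t$, with $|Y\beta|\le CY^2+|Y|\nu$. By (10) and the boundedness of $\nu$, we have $\mathbb E\int|Y|\nu\,dt\le C\sqrt\eta$. Gronwall's lemma and (14) give $\mathbb EY_T^2\le C/\lambda$. In the other direction, for $C_1$ large enough,
$$e^{C_1T}\,\mathbb EY_T^2\ge\mathbb E\int(|\gamma|^2+Y^2)\,dt-C\sqrt\eta\ge c/\lambda .\qquad∎$$

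*Proof of Theorem 1.* Take $V=X^n$, and $U=X$ or $U=X^{mn}$. In the first case put $m=2$. By Proposition 1 and Lemma 4, it suffices to check (12) with $\mathcal K=\emptyset$. Identifying $\gamma^U$ with its first coordinate, we have
$$\delta_kY=\int_{t_k}^{t_{k+1}}\big(\gamma^U_s-\sigma(V_{t_k})\big)dW_s+O(h).$$
On $E_k(R)$, both $U_{t_k}$ and $V_{t_k}$ are within $2R\eta$ of some $\xi_i$. By Lemma 1(c), with conditional probability at least $c_R$, the process $U$ spends the second half of the step within $O(\eta)$ of $\xi_i$, on the side opposite to $V_{t_k}$. On that event the integrand has absolute value at least $|\Delta_i|/2$ on $[t_{k+1}-h/m,t_{k+1})$. The Itô isometry gives (12). ∎

*Proof of Lemma 3.* By the occupation formula and (11),
$$\int_0^tG(Y)\frac{|\gamma|^2}{|Y|}\,ds=L^0_t(Y)\int G(y)\frac{dy}{|y|}+O_{L^1}\big(\sqrt\varepsilon+\eta\lambda\big).$$
It remains to compare the left-hand side with $\int_0^tG(Y)\,dA^U$. We treat the parts $y>0$ and $y<0$ separately, and from now on replace $G$ by $G\mathbf 1_{(0,\infty)}$. The other part is identical, with $\sigma_i^+$ and $\sigma_i^-$ exchanged. Put
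$$d\ell^{i,\theta}_s=\frac1{2\eta}\mathbf 1_{\{|Z^\theta_s-\xi_i|<\eta\}}|\gamma^\theta_s|^2\,ds .$$

*Step 1.* We claim that, uniformly in $\theta$,
$$\int_0^tG(Y)\,d\ell^{i,\theta}-\int_0^tG(Y)\,dL^{\xi_i}(U)\longrightarrow0\quad\text{in }L^1.\tag{15}$$
Let $\psi(z)=|z|$ for $|z|\ge\eta$ and $\psi(z)=(z^2+\eta^2)/(2\eta)$ otherwise. Put $R=\psi(Z^\theta-\xi_i)-|U-\xi_i|$. Then
$$dR=a\,ds+\alpha\cdot d\mathbf W+d\ell^{i,\theta}-dL^{\xi_i}(U).$$
When $I=0$ we have $\psi'(Z^\theta-\xi_i)=\operatorname{sgn}(U-\xi_i)$. Hence $|a|\le|\beta|+CI$ and $|\alpha|\le|\gamma|+CI$. Also $|R|\le2|Y|$ when $Y$ is in the support of $G$. By the product rule, the expression in (15) equals
$$G(Y_t)R_t-\int_0^tG(Y)(a\,ds+\alpha\cdot d\mathbf W)-\int_0^tR\,G'(Y)\,dY-\int_0^t\Big(\tfrac12R\,G''(Y)|\gamma|^2+G'(Y)\,\gamma\cdot\alpha\Big)ds .$$
The first term is $O(\varepsilon)$. The next two tend to zero in $L^1$ by (9) and (10), because $G(Y)$ and $R\,G'(Y)$ are bounded.

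For the last term, put $\widehat G(y)=(|\chi'|+|\chi''|)(\log|y|)$. The occupation formula and (9) give
$$\mathbb E\int\widehat G(Y)\frac{|\gamma|^2}{|Y|}\,ds\le\frac C\lambda\int\widehat G(y)\frac{dy}{|y|}\le\frac C\lambda .$$
The last integrand is at most $C\widehat G(Y)|\gamma|^2/|Y|+C|\chi'(\log|Y|)|\,|\gamma|\,I/|Y|$. By the Cauchy–Schwarz inequality and (8), its integral has expectation $O(\lambda^{-1/2})$. This proves (15).

*Step 2.* Put $s_i(\theta)=\theta\sigma_i^++(1-\theta)\sigma_i^-$, so that
$$\int_0^1\frac{\Delta_i^2}{s_i(\theta)^2}\,d\theta=\kappa_i .$$
Define
$$q=\sum_i\int_0^1\frac{\Delta_i^2}{s_i(\theta)^2}\,\frac1{2\eta}\mathbf 1_{\{|Z^\theta-\xi_i|<\eta\}}|\gamma^\theta|^2\,d\theta .$$
By (15), $\int_0^tG(Y)q\,ds-\int_0^tG(Y)\,dA^U\to0$ in $L^1$. We finish by estimating $\mathbb E\int|G(Y)|\,\big|q-|\gamma|^2/Y\big|\,ds$. On $\{K\eta\le Y\le\varepsilon\}$ there are three cases.

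- *$d(U)\le\eta$ or $d(V)\le\eta$.* Both $q$ and $|\gamma|^2/Y$ are at most $C(1+\rho^2)/(K\eta)$. By (8) and $(\mathcal C)$, the contribution is $O(1/K)$.

- *$I=0$.* Here $q=0$ and $|\gamma|^2/Y\le C(Y+\rho^2/Y)$. The contribution is $O(\varepsilon+1/K)$.

- *$V<\xi_i-\eta$ and $U>\xi_i+\eta$ for some $i$, which is then unique.* The set $\{\theta:|Z^\theta-\xi_i|<\eta\}$ has measure exactly $2\eta/Y$. Moreover $|\gamma^\theta-s_i(\theta)\mathbf e|$ and $|\gamma-\Delta_i\mathbf e|$ are at most $C\varepsilon+\rho$. Hence both $q$ and $|\gamma|^2/Y$ differ from $\Delta_i^2/Y$ by at most $C(\varepsilon+\rho+\rho^2)I/Y$. By (8), $(\mathcal C)$ and the Cauchy–Schwarz inequality, the contribution is $O(\varepsilon+K^{-1/2})$.

All three contributions tend to zero. ∎

*Proof of Lemma 4.* Fix $R$. Since $\mathbb E_k(\delta_kY)^4\le Ch^2$, the Paley–Zygmund inequality and (12) give $\mathbb P_k(|\delta_kY|\ge c\eta)\ge c$ on $E_k(R)$ for $k\notin\mathcal K$, where $c$ depends on $R$.

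Let $\phi(y)=\sqrt{y^2+\eta^2}$. The remainder $\phi(y+z)-\phi(y)-\phi'(y)z$ is nonnegative. By scaling and strict convexity, it is at least $c'\eta$ when $|y|\le R\eta$ and $|z|\ge c\eta$. Summing over the steps and using (9), we obtain
$$cc'\,\eta\sum_{k\notin\mathcal K}\mathbb P(E_k(R))\le\mathbb E|Y_T|+\mathbb E\int|\beta|\,dt\longrightarrow0.\tag{16}$$

Write $L=L^{\xi_i}(U)$ and $\omega_k=\omega(d(U_{t_k})/\eta)$. Tanaka's formula gives $\mathbb E_k(\delta_kL)^4\le C\eta^4$. The increment $\delta_kL$ vanishes unless $\delta_k^*U\ge d(U_{t_k})$, and by (5) this event has conditional probability at most $C\omega_k^8$. Hence
$$\big(\mathbb E_k(\delta_kL)^2\big)^{1/2}\le C\eta\,\omega_k^2 .$$

Now fix $K$, take $R>2K$, and put $j_k=\mathbb E_k\int_{t_k}^{t_{k+1}}\mathbf 1_{\{|Y|\le K\eta\}}dL$. Always $j_k\le C\eta\,\omega_k^2\le C\eta$. If $d(U_{t_k})>R\eta$, then $\omega_k\le1/R$, so $j_k\le C\eta\,\omega_k/R$. If $|Y_{t_k}|>R\eta$, the integrand vanishes unless $\delta_k^*Y\ge R\eta/2$. This event has conditional probability at most $C/R^2$, so again $j_k\le C\eta\,\omega_k/R$. By (5),
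$$\mathbb E\int\mathbf 1_{\{|Y|\le K\eta\}}\,dL\le C\eta\sum_{k\notin\mathcal K}\mathbb P(E_k(R))+\frac CR+\mathbb E\sum_{k\in\mathcal K}\delta_kL,$$
where $C$ does not depend on $R$. Let $n\to\infty$, using (16), and then let $R\to\infty$. ∎

### 3.2. Stable convergence

The moments in Theorem 1 are carried by rare paths. The next result describes the typical error.

**Theorem 2.** *Assume $(\mathcal H_{b,\sigma})$, and let $Y$ be as in Theorem 1. On $\{\tau\le T\}$, the variable $-\log|Y_T|/\log n$ converges stably to a uniform variable on $(0,1/2)$ that is independent of $W$. That is, for every bounded random variable $\zeta$ and every $u\in[0,1/2]$,*
$$\mathbb E\big[\zeta\,\mathbf 1_{\{\tau\le T\}}\mathbf 1_{\{|Y_T|>n^{-u}\}}\big]\longrightarrow2u\,\mathbb E\big[\zeta\,\mathbf 1_{\{\tau\le T\}}\big].$$

*Proof.* Let $U$ and $V$ be as in the proof of Theorem 1. Take $g\in C_c^2((0,1))$, and put
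$$\bar g=\int_0^1g,\qquad G(y)=g\Big(\frac{\log|y|}{\log\eta}\Big),\qquad H_t=G(Y_t)-\bar g .$$

*Step 1: averaging on the local time scale.* The sequence $G$ is admissible and $\int G(y)\,dy/|y|=2\lambda\bar g$. By Lemma 3, Theorem 1(i) and (13), $\int_0^tH\,dA^U\to0$ in $L^1$ for every $t$.

Given continuous functions $k_i$, choose a bounded uniformly continuous function $k(r,x)$ with $k(r,\xi_i)=k_i(r)/\kappa_i$. Applying (P3) to the processes $k(r,U_r)$, we get
$$\sum_i\int_s^tH_r\,k_i(r)\,dL^{\xi_i}_r(U)\longrightarrow0\quad\text{in }L^1.\tag{17}$$

*Step 2: passing to fixed times.* Let $0\le s<t\le T$, and let $\zeta$ be bounded and $\mathcal F_s$-measurable. We claim that for every bounded Borel function $\varphi$,
$$\mathbb E[\zeta H_t\varphi(X_t)]-\mathbb E\big[\zeta H_sP^\Xi_{t-s}\varphi(X_s)\big]\longrightarrow0.\tag{18}$$
The process $H$ is uniformly bounded, $\mathbb P(X_t\in\Xi)=0$, and $\mathbb E|P^\Xi_{t-s}\varphi(X_s)|\le\mathbb E|\varphi(X_t)|$. We may therefore assume that $\varphi\in C_c^\infty(\mathbb R\setminus\Xi)$.

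Take $v$ as in (P2), and apply the product rule to $H_r\,v(r,U_r)$ on $[s,t]$. The martingale terms vanish after multiplying by $\zeta$ and taking expectations. In $\int H\,dv(r,U_r)$, the $dr$ term is bounded by $C\int(\rho^U+\nu^U)\,dr$, which tends to zero in $L^1$. The local time term tends to zero by (17).

It remains to bound the finite variation part of $\int v\,dG(Y)+\langle v(\cdot,U),G(Y)\rangle$. Put $\bar d=d\wedge1$. When $Y$ is in the support of $G$, we have $|Y|\ge\eta$ and
$$|G'(Y)|\le\frac C{\lambda|Y|},\qquad|G''(Y)|\le\frac C{\lambda Y^2},\qquad\bar d(U)\,I\le2|Y|\,I .$$
Also $|v(r,U)|\le C\bar d(U)$ and $\bar d(U)\le\bar d(V)+|Y|$. By (7), the total variation in question is at most
$$\frac C\lambda\int\Big(1+\frac I{|Y|\vee\eta}+\frac{\nu+\rho+\rho^2}{\eta}+\frac{\bar d(U)(\rho^U)^2+\bar d(V)(\rho^V)^2}{\eta^2}\Big)dr .$$
Each of $U$ and $V$ is either $X$ or an Euler scheme of step at most $h$. By (6), (8) and $(\mathcal C)$, the expectation of this expression is $O(1/\lambda)$. This proves (18) with $U$ in place of $X$. Since $v$ is bounded and Lipschitz in $x$, (13) gives (18).

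*Step 3: independence.* Let $\zeta=\prod_{j=0}^k\varphi_j(X_{s_j})$, where $0=s_0<\dots<s_k=T$ and the $\varphi_j$ are bounded. Apply (18) successively on $[s_{k-1},s_k],\dots,[s_0,s_1]$. By the Markov property,
$$\mathbb E[\zeta H_T]\longrightarrow H_0\,\mathbb E[\zeta\mathbf 1_{\{\tau>T\}}],\qquad H_0=-\bar g .$$
Equivalently,
$$\mathbb E[\zeta G(Y_T)]\longrightarrow\bar g\,\mathbb E[\zeta\mathbf 1_{\{\tau\le T\}}].$$
Since $\sigma>0$, the processes $X$ and $W$ generate the same $\sigma$-field on $[0,T]$. By density and conditioning, the last limit holds for all bounded $\zeta$.

Now replace $\zeta$ by $\zeta\mathbf 1_{\{\tau\le T\}}$ with $\zeta\ge0$. Under the measure $\zeta\mathbf 1_{\{\tau\le T\}}d\mathbb P$, the law of $\log|Y_T|/\log\eta$ converges vaguely on $(0,1)$ to a multiple of Lebesgue measure. The limit has the same total mass, so the convergence is weak. Since $\log\eta\sim-\frac12\log n$, the theorem follows. ∎

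**Remark 2.** For smooth coefficients, the two-level limit in [1] depends on $m$. Here neither the limit law nor the constants $c_\pm$ depend on $m$. The details of the mismatch within a step enter only through (12).

### 3.3. A lower bound for arbitrary methods

For $p\in\{1,2\}$, define the minimal error
$$e_p(N)=\inf\big\|X_T-\Phi(W_{s_1},\dots,W_{s_N})\big\|_{L^p},$$
where the infimum is over all $s_1,\dots,s_N\in[0,T]$ and all Borel functions $\Phi$.

**Theorem 3.** *Assume $(\mathcal H_{b,\sigma})$. Then*
$$\tfrac12c_-\le\liminf_{N\to\infty}\,(\log N)\,e_1(N)\le\limsup_{N\to\infty}\,(\log N)\,e_1(N)\le c_+,$$
*and $e_2(N)$ is of exact order $(\log N)^{-1/2}$.*

In particular, the Euler scheme is order optimal among these methods. For constant drift, its mean error is asymptotically within a factor $2$ of the minimal one.

*Proof.* The upper bounds follow from Theorem 1. For the lower bounds, fix observation times $s_1,\dots,s_N$ for each $N$, and work on the grid with $n=\lceil N\log N\rceil$ steps. Then $\log n\sim\log N$. Let $\mathcal K$ be the set of steps that contain an observation time in their interior. Their total length is at most $NT/n$, which tends to zero. By (P1), $\mathbb E\sum_{k\in\mathcal K}\delta_kA\to0$.

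*Step 1: the coupling.* Define $\widetilde W$ by $\widetilde W_0=0$ and as follows. On the steps in $\mathcal K$, it has the same increments as $W$. On every other step,
$$\widetilde W_t-\widetilde W_{t_k}=\frac{t-t_k}h\,\delta_kW+\Big(B_t-B_{t_k}-\frac{t-t_k}h\,\delta_kB\Big).$$
Then $\widetilde W$ is a Brownian motion that agrees with $W$ at the grid points and at the observation times. Let $\widetilde X$ solve (1) driven by $\widetilde W$. The pairs $(W,X)$ and $(\widetilde W,\widetilde X)$ have the same law, so for every $\Phi$,
$$\|X_T-\widetilde X_T\|_{L^p}\le2\,\big\|X_T-\Phi(W_{s_1},\dots,W_{s_N})\big\|_{L^p}.\tag{19}$$

*Step 2: a consistent interpolation.* Inside the steps, $\widetilde X$ is not adapted to $(\mathcal F_t)$. However, $\widetilde X_{t_k}$ is $\mathcal F_{t_k}$-measurable, and the later increments of $\widetilde W$ are independent of $\mathcal F_{t_k}$. Put
$$\bar b_k=h^{-1}\mathbb E_k\delta_k\widetilde X=h^{-1}\mathbb E_k\int_{t_k}^{t_{k+1}}b(\widetilde X_t)\,dt,$$
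and for $t\in[t_k,t_{k+1}]$ define
$$V_t=\widetilde X_{t_k}+(t-t_k)\bar b_k+\mathbb E\big[\delta_k\widetilde X-h\bar b_k\,\big|\,\mathcal F_t\big].$$
By martingale representation, $V$ is an Itô process, and $V_{t_k}=\widetilde X_{t_k}$ for all $k$.

The process $V$ satisfies (5). The first bound follows from Doob's inequality, and the second holds because $V_{t_k}$ has the law of $X_{t_k}$. Since $|\bar b_k-b(V_{t_k})|\le C\eta$, we get $\mathbb E\int\nu^Vdt\le C\eta$. Because $\delta_k\widetilde W=\delta_kW$, the Itô isometry gives
$$\begin{aligned}\mathbb E\int_{t_k}^{t_{k+1}}\big|\gamma^V-\sigma(V_{t_k})\mathbf e\big|^2dt&=\mathbb E\big(\delta_k\widetilde X-h\bar b_k-\sigma(\widetilde X_{t_k})\,\delta_k\widetilde W\big)^2\\&\le2\,\mathbb E\int_{t_k}^{t_{k+1}}\big(\sigma(\widetilde X_t)-\sigma(\widetilde X_{t_k})\big)^2dt+Ch^2 .\end{aligned}$$
Sum over $k$, and apply (6) to $V$ and to $X$, which has the law of $\widetilde X$. This shows that $V$ is consistent.

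*Step 3: proof of (12) for $U=X$.* Let $k\notin\mathcal K$, and work on $\{|X_{t_k}-\xi_i|\le R\eta\}$. Write $\|\cdot\|_k$ for the $L^2$ norm under $\mathbb P_k$, and put
$$\mathcal G=\mathcal F_{t_k}\vee\sigma(\delta_kW),\qquad\Gamma=\int_{t_k}^{t_{k+1}}\sigma(X_s)\,dW_s .$$
Given $\mathcal G$, the increments $\delta_kX$ and $\delta_k\widetilde X$ are independent. Hence
$$\|\delta_kY\|_k\ge\big\|\Gamma-\mathbb E[\Gamma\,|\,\mathcal G]\big\|_k-Ch .$$

Given $\mathcal F_{t_k}$, the variable $\mathbb E[\Gamma\,|\,\mathcal G]$ is a centered square-integrable function of $\delta_kW$. It therefore equals $\int_{t_k}^{t_{k+1}}\psi_s\,dW_s$, where $\psi_s$ is the space derivative of the heat extension of that function, evaluated along $W$. The process $\psi$ is a martingale on $[t_k,t_{k+1})$, and
$$\big\|\Gamma-\mathbb E[\Gamma\,|\,\mathcal G]\big\|_k^2=\int_{t_k}^{t_{k+1}}\|\sigma(X_s)-\psi_s\|_k^2\,ds.\tag{20}$$
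For $s\in[t_k,t_k+h/2)$ and $s'=s+h/2$, the martingale property gives
$$\big\|\mathbb E[\sigma(X_{s'})\,|\,\mathcal F_s]-\sigma(X_s)\big\|_k\le\|\sigma(X_{s'})-\psi_{s'}\|_k+\|\sigma(X_s)-\psi_s\|_k.\tag{21}$$

We have $\sigma(x)=\sigma_i^-+\Delta_i\mathbf 1_{\{x\ge\xi_i\}}+O(|x-\xi_i|)$ on $\mathbb R$. Choose $K$, depending on $R$, such that $\mathbb P_k(|X_s-\xi_i|\le K\eta)\ge\frac12$. On this event, Lemma 1(c) shows that $X_{s'}$ lies on the side of $\xi_i$ opposite to $X_s$ with conditional probability at least $c_K$. There,
$$\big|\mathbb E[\sigma(X_{s'})\,|\,\mathcal F_s]-\sigma(X_s)\big|\ge c_K|\Delta_i|-O(\eta).$$
So the left-hand side of (21) is bounded below by a positive constant. Squaring (21) and integrating over $s$ shows that (20) is at least $c_Rh$. This proves (12).

Lemma 4 and Proposition 1 now apply to $Y=X-V$, and $Y_T=X_T-\widetilde X_T$. The observation times were arbitrary, so (19) gives the lower bounds. ∎

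### 3.4. Central limit theorem and complexity analysis

We return to the estimator (2), whose cost we measure by $C_{\rm MMC}=\sum_{\ell\le L}N_\ell m^\ell$. We assume that
$$c|x-y|\le|f(x)-f(y)|\le C|x-y|\qquad(x,y\in\mathbb R).\tag{$\mathcal H_f$}$$
The upper bounds below use only the second inequality.

**Theorem 4.** *Assume $(\mathcal H_{b,\sigma})$ and $(\mathcal H_f)$. Then $\operatorname{Var}(D_\ell)$ is of exact order $1/\ell$. Let $n=m^L\to\infty$, and let $\varepsilon=\varepsilon_n>0$ satisfy $\varepsilon(\log n)^2\to0$.*

(i) *Any sample sizes for which $\operatorname{Var}(Q_n)\le\varepsilon^2$ satisfy $C_{\rm MMC}\ge c\,\varepsilon^{-2}n/\log n$.*

(ii) *For the choice*
$$N_\ell=\left\lceil\frac{\varepsilon^{-2}m^{(L-\ell)/2}}{\sqrt{(L+1)(\ell+1)}}\right\rceil,$$
*the variance of $Q_n$ is of exact order $\varepsilon^2$, we have $C_{\rm MMC}\le C\varepsilon^{-2}n/\log n$, and*
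$$\frac{Q_n-\mathbb Ef(X^n_T)}{\sqrt{\operatorname{Var}(Q_n)}}\Rightarrow\mathcal N(0,1).$$

*Proof.* By Theorem 1, $\mathbb ED_\ell^2$ is of exact order $1/\ell$, while $(\mathbb ED_\ell)^2=O(1/\ell^2)$. This gives the first claim. Part (i) follows from $\operatorname{Var}(D_L)/N_L\le\varepsilon^2$.

For (ii), use
$$\sum_{\ell\le L}\frac{m^{\ell/2}}{\sqrt{\ell+1}}\le\frac{Cm^{L/2}}{\sqrt{L+1}}.$$
This gives the upper bounds on the variance and the cost. The top level alone gives $\operatorname{Var}(Q_n)\ge c\varepsilon^2$.

The variables $D_\ell$ have uniformly bounded fourth moments, and $N_\ell\ge\varepsilon^{-2}/(L+1)$ for all $\ell\le L$. The Lyapunov ratio of order four for the triangular array $(D_{\ell,k}-\mathbb ED_\ell)/N_\ell$ is therefore at most
$$C\varepsilon^{-4}\sum_{\ell\le L}N_\ell^{-3}\le C\varepsilon^2(L+1)^4\longrightarrow0 .$$
The Lindeberg–Feller theorem completes the proof. ∎

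Crude Monte Carlo with the same finest grid has the same bias, and it reaches variance $\varepsilon^2$ at a cost of order $\varepsilon^{-2}n$. For Lipschitz coefficients, the multilevel method lowers this to $\varepsilon^{-2}(\log n)^2$, up to the cost of one fine path [4, 1]. When $\sigma$ has a jump, the saving is only a factor $\log n$, however small the jump is.

## 4. Conclusion

Under $(\mathcal H_{b,\sigma})$, the bound $1/\log n$ for the Euler scheme is sharp for every equation. It cannot be improved by any method based on Brownian values at deterministic times. The typical error is a random negative power of $n$ with a uniformly distributed exponent, and the multilevel Euler method loses its polynomial advantage.

Two questions remain. For a nonconstant drift, Theorem 1 places the constant between $c_-$ and $c_+$ but does not identify it. Also, Theorem 3 does not cover methods that choose their observation times adaptively, and we do not know whether these can reach a polynomial rate.

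## References

[1] Ben Alaya, M. and Kebaier, A. (2015). Central limit theorem for the multilevel Monte Carlo Euler method. *Ann. Appl. Probab.* **25** 211–234.

[2] Burdzy, K. and Chen, Z.-Q. (2001). Local time flow related to skew Brownian motion. *Ann. Probab.* **29** 1693–1715.

[3] Dareiotis, K., Gerencsér, M. and Lê, K. (2023). A central limit theorem for the Euler method for SDEs with irregular drifts. arXiv:2309.16339.

[4] Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Oper. Res.* **56** 607–617.

[5] Gyöngy, I. and Rásonyi, M. (2011). A note on Euler approximations for SDEs with Hölder continuous diffusion coefficients. *Stochastic Process. Appl.* **121** 2189–2200.

[6] Hefter, M. and Jentzen, A. (2019). On arbitrarily slow convergence rates for strong numerical approximations of Cox–Ingersoll–Ross processes and squared Bessel processes. *Finance Stoch.* **23** 139–172.

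[7] Hirokane, M. (2026). Asymptotic error distributions for Euler–Maruyama schemes with additive semimartingale noise. arXiv:2610.20225.

[8] Itô, K. and McKean, H. P. (1965). *Diffusion Processes and Their Sample Paths.* Springer, Berlin.

[9] Jacod, J. and Protter, P. (1998). Asymptotic error distributions for the Euler method for stochastic differential equations. *Ann. Probab.* **26** 267–307.

[10] Jentzen, A., Müller-Gronbach, T. and Yaroslavtseva, L. (2016). On stochastic differential equations with arbitrary slow convergence rates for strong approximation. *Commun. Math. Sci.* **14** 1477–1500.

[11] Keilson, J. and Wellner, J. A. (1978). Oscillating Brownian motion. *J. Appl. Probab.* **15** 300–310.

[12] Ladyženskaja, O. A., Solonnikov, V. A. and Ural'ceva, N. N. (1968). *Linear and Quasilinear Equations of Parabolic Type.* Amer. Math. Soc., Providence, RI.

[13] Le Gall, J.-F. (1983). Applications du temps local aux équations différentielles stochastiques unidimensionnelles. In *Séminaire de Probabilités XVII. Lecture Notes in Math.* **986** 15–31. Springer, Berlin.

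[14] Lejay, A. and Pigato, P. (2019). A threshold model for local volatility: evidence of leverage and mean reversion effects on historical data. *Int. J. Theor. Appl. Finance* **22** 1950017.

[15] Müller-Gronbach, T. and Yaroslavtseva, L. (2020). On the performance of the Euler–Maruyama scheme for SDEs with discontinuous drift coefficient. *Ann. Inst. Henri Poincaré Probab. Stat.* **56** 1162–1178.

[16] Müller-Gronbach, T. and Yaroslavtseva, L. (2023). Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise. *Ann. Appl. Probab.* **33**.

[17] Nakao, S. (1972). On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. *Osaka J. Math.* **9** 513–518.

[18] Ngo, H.-L. and Taguchi, D. (2017). Strong convergence for the Euler–Maruyama approximation of stochastic differential equations with discontinuous coefficients. *Statist. Probab. Lett.* **125** 55–63.

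[19] Peskir, G. (2005). A change-of-variable formula with local time on curves. *J. Theoret. Probab.* **18** 499–535.

[20] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[21] Taguchi, D. (2023). On the strong convergence rate for the Euler–Maruyama scheme of one-dimensional SDEs with irregular diffusion coefficient and local time. *J. Complexity* **74** 101695.

[22] Wei, J., Hu, J., Lv, G. and Yuan, C. (2026). Strong solutions and sharp Euler–Maruyama approximations for SDEs with Lebesgue–Dini drift. arXiv:2602.12456.

[23] Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. *J. Math. Kyoto Univ.* **11** 155–167.

[24] Yan, L. (2002). The Euler scheme with irregular coefficients. *Ann. Probab.* **30** 1172–1194.

[25] Zvonkin, A. K. (1974). A transformation of the phase space of a diffusion process that removes the drift. *Math. USSR-Sb.* **22** 129–149.
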